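\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of Cram\'er-type moderate deviations\\ under local dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the Cram\'er-type moderate deviation theorem of Liu and Zhang for sums of locally dependent random variables, and of their general theorem for Stein identities with unbounded kernels. Both theorems are obtained with sharper error bounds. The proof applies a single Stein equation to all translates of the random variable and averages over the translation.

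\medskip
\noindent\emph{MSC2020 subject classifications.} Primary 60F10; secondary 60F05.

\noindent\emph{Keywords.} Stein's method, Cram\'er-type moderate deviation, local dependence, Stein identity.
\end{abstract}

\section{Introduction}

A Cram\'er-type moderate deviation theorem bounds the relative error in the normal approximation of a tail probability. The model result goes back to \citet{Cr38}. If $W$ is the standardized sum of $n$ i.i.d.\ random variables with a finite exponential moment, then
\[
\biggl|\frac{\IP(W>z)}{1-\Phi(z)}-1\biggr|\le An^{-1/2}(1+z^3)\qquad\text{for }0\le z\le an^{1/6},
\]
where $\Phi$ is the standard normal distribution function, and $A,a>0$ depend on the law of the summands.

For dependent summands, many such results rest on the method of \citet{St72}. \citet{Ra07} combined it with the Cram\'er transform. \citet{CFS13} started from a Stein identity
\begin{equation}\label{stein}
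\E\{Wf(W)\}=\E\int_{-\infty}^{\infty}f'(W+u)\hat K(u)\,du+\E\{Rf(W)\}
\end{equation}
whose kernel is nonnegative and has bounded support. \citet{LZ23} removed these two restrictions, and deduced a theorem with the classical rate and range for unbounded locally dependent summands. Later, \citet{FK23} derived moderate deviations from $p$-Wasserstein bounds, with a logarithmic loss in the error. \citet{LLL26} obtained higher-order expansions by exponential tilting and a concentration inequality, for kernels of bounded support.

In this paper, we give a short proof of the local dependence theorem and the general theorem of \citet{LZ23}. These are their Theorems 2.1 and 4.1; we cite the arXiv version throughout. Their proof runs a recursion over the level $z$. It needs a separate Berry--Esseen bound for small levels and a further argument near the largest admissible level. We keep $z$ fixed and compare $\IP(W+x>z)$ with the same number $1-\Phi(z)$ for every real $x$. The translation only adds $x$ to the remainder $R$ in \eqref{stein}. A recursion over $x$ has no boundary cases, and it uses only the classical Stein solution for one half-line. In the application to local dependence, the elementary inequality \eqref{add} separates a neighborhood from the rest of the sum, and one variance estimate completes the proof.

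Several ingredients come from earlier work. The truncated exponential \eqref{psi}, the proof of Lemma~\ref{mgf} and the second-order cancellation behind Lemma~\ref{var} are due to \citet{LZ23}. The use of exponential moments to control the Stein solution goes back at least to \citet{CFS13}. The kernel for local dependence, and its splitting into a mean and a fluctuation, are from \citet{CS04}. Recursive inequalities were used in place of concentration inequalities by \citet{Ra03}, \citet{CR10} and \citet{CRX21}, and our averaging step is a form of the linear smoothing used in the last paper. All the estimates that we need are proved below.

Section~\ref{s2} states the result for local dependence, and Section~\ref{s3} the general theorem. The general theorem is proved in Section~\ref{s4} and applied in Section~\ref{s5}. The appendix proves two moment lemmas. Throughout, $C$ and $c$ are positive absolute constants whose values may change.

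\section{Moderate deviation for locally dependent sums}\label{s2}

Let $\{X_i:i\in\mathcal J\}$ be centered random variables, let $n=|\mathcal J|$, and suppose that $W=\sum_iX_i$ has variance one. Write $X_A=\{X_i:i\in A\}$. Following \citet{CS04}, we assume that each $i$ has neighborhoods $A_i\subset B_i\subset\mathcal J$ such that
\begin{itemize}
\item[(LD1)] $X_i$ and $X_{A_i^c}$ are independent;
\item[(LD2)] $X_{A_i}$ and $X_{B_i^c}$ are independent.
\end{itemize}
Put $N_i=\{j:B_i\cap B_j\ne\varnothing\}$ and $\kappa=\max_i|N_i|$. Suppose that, for some $a_n>0$ and $b\ge1$,
\begin{equation}\label{mom}
\E\exp\Bigl(a_n\sum_{j\in B_i}|X_j|\Bigr)\le b\qquad\text{for all }i\in\mathcal J.
\end{equation}

\begin{theorem}\label{thm:ld}
Assume \textup{(LD1)}, \textup{(LD2)} and \eqref{mom}, and let $\eta_n=\kappa bna_n^{-3}$. Then
\[
\biggl|\frac{\IP(W>z)}{1-\Phi(z)}-1\biggr|\le C\eta_n(1+z^3)\qquad\text{for }0\le z\le c\eta_n^{-1/3}.
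\]
\end{theorem}

\begin{remark}
Let $\theta_n=b^{1/2}n^{1/2}a_n^{-1}$. Theorem 2.1 of \citet{LZ23} gives the bound $C\kappa^2a_n^{-1}(1+\theta_n^6)(1+z^3)$ for
\[
0\le z\le ca_n^{1/3}\min\{1,\kappa^{-1/3}(1+\theta_n)^{-2/3}\}.
\]
Since $\eta_n=\kappa\theta_n^2a_n^{-1}$, Theorem~\ref{thm:ld} covers this range and replaces $\kappa^2(1+\theta_n^6)$ by the smaller factor $\kappa\theta_n^2$.
\end{remark}

\section{A general theorem for Stein identities}\label{s3}

Let $W$ and $R$ be integrable, and let $\hat K$ be a jointly measurable random function, of either sign, with $\E\int|\hat K(u)|\,du<\infty$. Assume that \eqref{stein} holds for all bounded Lipschitz functions $f$. Set
\[
\hat K_1=\int_{-\infty}^\infty\hat K(u)\,du,\qquad
\hat K_{2,t}=\int_{-\infty}^\infty|u|e^{t|u|}|\hat K(u)|\,du.
\]
Fix $z\ge0$ and write $\lambda=1+z$. For $0\le t\le z$, define
\begin{equation}\label{psi}
\Psi_t(w)=
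\begin{cases}
e^{tw}+1,&w\le z,\\
2e^{tz}-e^{t(2z-w)}+1,&w>z,
\end{cases}
\end{equation}
and introduce the tilted expectation
\[
\E_tY=\E\{Y\Psi_t(W)\}/h(t),\qquad h(t)=\E\Psi_t(W).
\]
Note that $\E_0=\E$. Finally, let
\[
k(u)=\E_z\hat K(u),\qquad \sigma^2(u)=\E_z(\hat K(u)-k(u))^2,\qquad
v_p=\int_{-1}^1|u|^pe^{2z|u|}\sigma^2(u)\,du\quad(p=0,1).
\]

\begin{theorem}\label{thm:gen}
Let $\alpha$ be a number such that $z\alpha\le1/40$ and
\begin{equation}\label{alpha}
\E_t\bigl\{|R|+\lambda|\E(\hat K_1\mid W)-1|+\lambda^2\hat K_{2,t}\bigr\}\le\alpha
\qquad\text{for }0\le t\le z.
\end{equation}
Then
\begin{equation}\label{main}
\biggl|\frac{\IP(W>z)}{1-\Phi(z)}-1\biggr|
\le C\lambda\bigl(\alpha+\min\{v_1/\alpha,\ v_0+v_1^{1/2}\}\bigr).
\end{equation}
\end{theorem}

Here $\alpha>0$, because $\hat K_{2,0}=0$ forces $\hat K_1=0$. The first entry of the minimum will give Theorem~\ref{thm:ld}. The second gives the next corollary, in which
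\[
\hat K_{3+p,t}=\int_{-1}^1|u|^pe^{2t|u|}\bigl(\hat K(u)-\E\hat K(u)\bigr)^2du\qquad(p=0,1).
\]

\begin{corollary}\label{cor}
Let $m_0>0$ and $r_j,\tau_j\ge0$ for $0\le j\le4$. Suppose that, whenever $0\le t\le z\le m_0$,
\begin{gather*}
\E_t|R|\le r_0(1+t^{\tau_0}),\qquad
\E_t|\E(\hat K_1\mid W)-1|\le r_1(1+t^{\tau_1}),\\
\E_t\hat K_{j,t}\le r_j(1+t^{\tau_j})\qquad(j=2,3,4).
\end{gather*}
Put $\tau=\max\{\tau_0+1,\tau_1+2,\tau_2+3,\tau_3+1,\tau_4+1\}$ and
\begin{align*}
z_0&=\min\Bigl\{m_0,\ 0.02e^{-\tau/2}\Bigl(\sum_{j=0}^2r_j^{1/(\tau_j+j+1)}\Bigr)^{-1}\Bigr\},\\
\delta(z)&=\sum_{j=0}^2r_j(1+z^{\tau_j+j+1})+r_3(1+z^{\tau_3+1})+r_4^{1/2}(1+z^{\tau_4+1}).
\end{align*}
Then the left side of \eqref{main} is at most $C\delta(z)$ for $0\le z\le z_0$.
\end{corollary}

\begin{remark}
Condition (A1) of \citet{LZ23} includes these five inequalities, together with $\int_{-1}^1e^{m_0|u|}|\E\hat K(u)|\,du\le\rho$. It implies our integrability assumption on $\hat K$, since
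$\E\int|\hat K|\le\E\hat K_{2,0}+\rho+(2\E\hat K_{3,0})^{1/2}$.
Their Theorem 4.1 gives, on the same range, the bound
\[
\bigl\{4/\delta(m_0)+C(150^\tau+\rho)e^{\tau^2/2}\bigr\}\delta(z).
\]
Corollary~\ref{cor} therefore contains that theorem, and replaces the factor in braces by an absolute constant.
\end{remark}

\section{Proof of Theorem~\ref{thm:gen}}\label{s4}

We state two lemmas, deduce the theorem from them, and then prove the lemmas.

\subsection{Preliminary lemmas}

Let $\phi=\Phi'$ and $\bar w=\min\{\max\{w,0\},z\}$. The function $\Psi_t$ has a Lipschitz derivative, and \eqref{psi} gives
\begin{equation}\label{prop}
\begin{gathered}
1\le e^{t\bar w}\le\Psi_t(w)\le3e^{z^2},\qquad
0\le\Psi_t'\le t\Psi_t,\qquad |\Psi_t''|\le t^2\Psi_t\ \text{ a.e.},\\
\Psi_t(w+s)\le e^{t|s|}\Psi_t(w).
\end{gathered}
\end{equation}
Both lemmas are stated under the assumptions of Theorem~\ref{thm:gen}.

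\begin{lemma}\label{mgf}
For $0\le t\le z$, we have $h(t)\le3e^{t^2/2}$.
\end{lemma}

The second lemma bounds the nondecreasing function
\[
F(y)=e^{z^2/2}\bigl\{\IP(W+y>z)-(1-\Phi(z))\bigr\}
\]
in terms of its own increments $G(y,u)=|F(y+u)-F(y)|$.

\begin{lemma}\label{shift}
For every real $y$,
\[
|F(y)|\le C(\alpha+|y|)e^{z|y|}+\int_{-1}^1G(y,u)|k(u)|\,du
+\biggl(6e^{z|y|}\int_{-1}^1G(y,u)e^{z|u|}\sigma^2(u)\,du\biggr)^{1/2}.
\]
\end{lemma}

\subsection{Proofs of Theorem~\ref{thm:gen} and Corollary~\ref{cor}}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Let $\eps=40\alpha$, so that $z\eps\le1$. Let $\Delta=\eps+\min\{v_1/\alpha,v_0+v_1^{1/2}\}$, which we may assume to be finite. Define
\[
\omega(x)=(\Delta+|x|)e^{z|x|},\qquad \gamma=\sup_{x\in\mathbb R}|F(x)|/\omega(x).
\]
Since $F$ is bounded, $\gamma<\infty$. By the Mills ratio bound $1-\Phi(z)\ge\phi(z)/\lambda$, the left side of \eqref{main} is at most $\sqrt{2\pi}\lambda|F(0)|\le\sqrt{2\pi}\lambda\gamma\Delta$. It remains to show that $\gamma\le C$.

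Fix $x$. Take $I=[x,x+\eps]$ if $F(x)\ge0$, and $I=[x-\eps,x]$ otherwise. By monotonicity, $|F(x)|\le|F(y)|$ for all $y\in I$. We shall average Lemma~\ref{shift} over $I$.

Let $r=\eps+|u|$, and note that
\[
G(y,u)=e^{z^2/2}\,\IP\bigl(\min\{y,y+u\}\le z-W<\max\{y,y+u\}\bigr).
\]
For a given value of $W$, the set of $y\in I$ for which this event occurs has length at most $\min\{\eps,|u|\}$. The set is empty unless $x-r\le z-W<x+r$. Moreover, $\omega(x\pm r)\le\omega(x)(1+r/\Delta)e^{zr}$. Fubini's theorem therefore gives
\begin{equation}\label{avg}
\frac1\eps\int_IG(y,u)\,dy
\le\min\Bigl\{1,\frac{|u|}\eps\Bigr\}\bigl(F(x+r)-F(x-r)\bigr)
\le2e\gamma\,\omega(x)q(u)e^{z|u|},
\end{equation}
where $q(u)=\min\{1,|u|/\eps\}(2+|u|/\Delta)$.

We have both $q(u)\le3|u|/\eps$ and $q(u)\le2+|u|/\Delta$. Hence, by \eqref{alpha} and the choice of $\Delta$,
\begin{align*}
\int_{-1}^1q(u)e^{z|u|}|k(u)|\,du&\le\frac3\eps\,\E_z\hat K_{2,z}\le\frac3{40},\\
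\int_{-1}^1q(u)e^{2z|u|}\sigma^2(u)\,du&\le\min\Bigl\{\frac{3v_1}\eps,\ 2v_0+\frac{v_1}\Delta\Bigr\}\le2\Delta.
\end{align*}
Now average Lemma~\ref{shift} over $y\in I$, using $|y|\le|x|+\eps$, \eqref{avg} and the concavity of the square root. This gives
\[
|F(x)|\le C\omega(x)+\frac{6e}{40}\gamma\,\omega(x)+C\bigl(\gamma\,\omega(x)\,\Delta e^{z|x|}\bigr)^{1/2}.
\]
Since $6e<20$ and $\Delta e^{z|x|}\le\omega(x)$, we obtain $\gamma\le C+\gamma/2+C\gamma^{1/2}$. Thus $\gamma\le C$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Condition \eqref{alpha} holds with $\alpha=\sum_{j=0}^2\lambda^jr_j(1+z^{\tau_j})$. The mean minimizes the mean square deviation, so $v_p\le\E_z\hat K_{3+p,z}$. Because $\lambda^j(1+z^s)\le2^{j+1}(1+z^{s+j})$ for $j,s\ge0$, it follows that
\[
\lambda(\alpha+v_0+v_1^{1/2})\le16\delta(z).
\]
Theorem~\ref{thm:gen} thus gives the result whenever $z\alpha\le1/40$. This condition holds for $1\le z\le z_0$, since $0.02e^{-\tau/2}<0.005$ and hence
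\[
z\alpha\le\sum_{j=0}^22^{j+1}r_jz^{\tau_j+j+1}\le\sum_{j=0}^2(0.01)^{j+1}<\frac1{40}.
\]
If $z<1$ and $z\alpha>1/40$, then $\delta(z)>1/640$, while the left side of \eqref{main} is at most $1/(1-\Phi(1))$. The result holds in this case too.
\end{proof}

\subsection{Proofs of Lemmas~\ref{mgf} and \ref{shift}}

\begin{proof}[Proof of Lemma~\ref{mgf}]
The difference $w(\Psi_t(w)-1)-\partial_t\Psi_t(w)$ vanishes for $w\le z$, and equals $2(w-z)(e^{tz}-e^{t(2z-w)})\ge0$ for $w>z$. Since $\E|W|<\infty$, we may differentiate $h$ under the expectation. By \eqref{prop},
$|\Psi_t'(w+u)-\Psi_t'(w)|\le t^2|u|e^{t|u|}\Psi_t(w)$.
Applying \eqref{stein} to $\Psi_t-1$, we get
\begin{align*}
h'(t)&\le\E\{W(\Psi_t(W)-1)\}\\
&\le h(t)\,\E_t\bigl\{t+t|\E(\hat K_1\mid W)-1|+t^2\hat K_{2,t}+|R|\bigr\}\le(t+\alpha)h(t).
\end{align*}
As $h(0)=2$, it follows that $h(t)\le2e^{t^2/2+\alpha t}\le3e^{t^2/2}$.
\end{proof}

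\begin{proof}[Proof of Lemma~\ref{shift}]
Let $m(w)=\Phi(w)/\phi(w)=\int_0^\infty e^{sw-s^2/2}\,ds$, and take the classical Stein solution
\[
f(w)=\begin{cases}(1-\Phi(z))\,m(w),&w\le z,\\ \Phi(z)\,m(-w),&w>z.\end{cases}
\]
Derivatives at $z$ are taken from the left. With $g(w)=wf(w)$, we have
\[
f'(w)=g(w)+1-\Phi(z)-\1(w>z).
\]
In particular, $g$ is continuous and $g'=f''$ away from $z$. Apply \eqref{stein} to $f(\cdot+y)$, which is bounded and Lipschitz by \eqref{fj} below. Writing $V=W+y$ and $D_u=\1(V+u>z)-\1(V>z)$, we obtain
\begin{equation}\label{dec}
\begin{split}
e^{-z^2/2}F(y)&=\E\{Vf(V)-f'(V)\}\\
&=\E\{(R+y)f(V)\}+\E\{(\E(\hat K_1\mid W)-1)f'(V)\}\\
&\quad+\E\int\bigl(g(V+u)-g(V)\bigr)\hat K(u)\,du-\E\int D_u\hat K(u)\,du.
\end{split}
\end{equation}

\medskip\noindent\emph{(i) The first three terms.}
For $j=0,1,2$, the function $m^{(j)}(w)=\int_0^\infty s^je^{sw-s^2/2}\,ds$ is positive and increasing. Completing the square gives $m^{(j)}(w)\le m^{(j)}(\bar w)\le C\lambda^je^{\bar w^2/2}$ for $w\le z$. The inequality $s^2/2\ge s-1/2$ gives $m^{(j)}(-z)\le C/\lambda$. In particular, $1-\Phi(z)\le Ce^{-z^2/2}/\lambda$. Consequently,
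\begin{equation}\label{fj}
e^{z^2/2}|f^{(j)}(w)|\le C\lambda^{j-1}e^{\bar w^2/2}\qquad\text{for all }w.
\end{equation}
For $t=\lfloor\bar w\rfloor$, Lemma~\ref{mgf} and \eqref{prop} show that
\[
e^{\bar w^2/2}\le e^{1/2}e^{t\bar w-t^2/2}\le5\Psi_t(w)/h(t).
\]
Summing over the possible values of $t$, we get, for all real $s$,
\[
e^{z^2/2}|f^{(j)}(V+s)|\le C\lambda^{j-1}e^{z|y|}\sum_{t=0}^{\lfloor z\rfloor}e^{t|s|}\frac{\Psi_t(W)}{h(t)}.
\]
Use this with $s=0$ for $j=0,1$, and with $|s|\le|u|$ for $j=2$. After multiplication by $e^{z^2/2}$, the first three terms of \eqref{dec} have total absolute value at most
\[
\frac{Ce^{z|y|}}{\lambda}\sum_{t=0}^{\lfloor z\rfloor}
\E_t\bigl\{|y|+|R|+\lambda|\E(\hat K_1\mid W)-1|+\lambda^2\hat K_{2,t}\bigr\}
\le C(\alpha+|y|)e^{z|y|}.
\]

\medskip\noindent\emph{(ii) The last term.}
If $D_u\ne0$, then $W+|y|+|u|>z$. By \eqref{prop}, this implies $|D_u|\le e^{-z^2+z|y|+z|u|}\Psi_z(W)$. Lemma~\ref{mgf} then yields
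\begin{equation}\label{markov}
e^{z^2/2}\E\{|D_u|Y\}\le3e^{z|y|+z|u|}\,\E_zY\qquad\text{for }Y\ge0.
\end{equation}
Taking $Y=|\hat K(u)|$, we find that
\[
e^{z^2/2}\int_{|u|>1}\E|D_u\hat K(u)|\,du\le3e^{z|y|}\E_z\hat K_{2,z}\le3\alpha e^{z|y|}.
\]
For $|u|\le1$, write $\hat K=k+(\hat K-k)$. Note that $|D_u|\in\{0,1\}$ and $e^{z^2/2}\E|D_u|=G(y,u)$. The Cauchy--Schwarz inequality and \eqref{markov}, with $Y=(\hat K(u)-k(u))^2$, give
\[
e^{z^2/2}\E|D_u\hat K(u)|\le G(y,u)|k(u)|+\bigl(3G(y,u)e^{z|y|+z|u|}\sigma^2(u)\bigr)^{1/2}.
\]
Integrating over $[-1,1]$ and using the Cauchy--Schwarz inequality once more proves the lemma.
\end{proof}

\section{Proof of Theorem~\ref{thm:ld}}\label{s5}

Write $a=a_n$ and $\eta=\eta_n$. If $i\notin A_i$, then $X_i$ is independent of itself and so vanishes almost surely. Deleting all such indices preserves the assumptions and does not increase $\eta$. We may therefore assume that $i\in A_i$ for every $i$. Then $i\in B_i\subset N_i$, so that $1\le|B_i|\le\kappa$. Put
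\[
Y_i=\sum_{j\in A_i}X_j,\qquad U_i=\sum_{j\in A_i}|X_j|,\qquad
V_i=\sum_{j\in B_i}X_j,\qquad T_i=\sum_{j\in B_i}|X_j|.
\]
By (LD1), $\E\{Wf(W)\}=\sum_i\E\{X_i(f(W)-f(W-Y_i))\}$. This is \eqref{stein} with $R=0$ and
\[
\hat K(u)=\sum_iL_i(u),\qquad
L_i(u)=X_i\bigl\{\1(-Y_i\le u<0)-\1(0\le u<-Y_i)\bigr\}.
\]
We have $\hat K_1=\sum_iX_iY_i$. Since $x^2\le e^x$ for $x\ge0$,
\begin{equation}\label{eta}
1=\E W^2=\E\hat K_1\le\sum_i\E T_i^2\le nba^{-2},\qquad\text{and hence}\qquad \eta\ge\kappa/a.
\end{equation}

\subsection{Preliminary lemmas}

The following two lemmas are proved in the appendix. The first shows that exponential moments of neighborhoods remain bounded after tilting. Let $S_i=a\max\{U_i,T_i/\kappa\}$.

\begin{lemma}\label{tilt}
If $z^3\le a/4$, then $\E_te^{S_i/2}\le42b$ for all $i$ and $0\le t\le z$.
\end{lemma}

\begin{lemma}\label{var}
For each $i$, let $\xi_i$ be a square integrable function of $X_{A_i}$ with $\E\xi_i=0$. Then, for $0\le t\le z$,
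\[
\E_t\Bigl(\sum_i\xi_i\Bigr)^2\le\sum_i\E_t\{\xi_i^2M_i\},\qquad\text{where }M_i=\kappa+nz^2T_i^2e^{2zT_i}.
\]
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:ld}}

It is enough to treat the case $\lambda^3\eta\le c_0$, for an absolute constant $c_0\le1/16$ chosen below. Indeed, with $c=c_0^{1/3}/2$, this case includes all $z$ with $1\le z\le c\eta^{-1/3}$. If $z<1$ and $\lambda^3\eta>c_0$, then $\eta>c_0/8$ and the asserted bound is trivial.

By \eqref{eta}, we now have $\kappa\lambda^3\le a/16$, so Lemma~\ref{tilt} applies. It gives
\begin{equation}\label{Sp}
\E_t\{S_i^pe^{S_i/4}\}\le Cb\qquad\text{for }0\le p\le6,\ 0\le t\le z.
\end{equation}
Also, $2zU_i\le2zT_i\le S_i/8$. Since $|X_i|,|Y_i|\le U_i$, we obtain
\begin{equation}\label{K2}
\E_t\hat K_{2,t}\le\sum_i\E_t\{U_i^3e^{zU_i}\}\le Cnba^{-3}\le C\eta.
\end{equation}

Next, let $Q_i=U_i^4e^{2zU_i}$. Then
\[
Q_i\le a^{-4}S_i^4e^{S_i/8},\qquad M_i\le\kappa+nz^2\kappa^2a^{-2}S_i^2e^{S_i/8}.
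\]
Both $(X_iY_i)^2$ and $\int|u|e^{2z|u|}L_i(u)^2\,du$ are at most $Q_i$. Apply Lemma~\ref{var} to $\xi_i=X_iY_i-\E\{X_iY_i\}$ and, for each $u$, to $\xi_i=L_i(u)-\E L_i(u)$. Integrating the latter bound and using \eqref{Sp} and \eqref{eta}, we get
\begin{equation}\label{K14}
\begin{split}
\E_t(\hat K_1-1)^2+\E_t\hat K_{4,t}
&\le4\sum_i\E_t\{(Q_i+\E Q_i)M_i\}\\
&\le Cnba^{-4}\bigl(\kappa+nbz^2\kappa^2a^{-2}\bigr)\\
&=C(\eta/a+z^2\eta^2)\le C\lambda^2\eta^2.
\end{split}
\end{equation}

The tilt is a function of $W$, so $\E_t|\E(\hat K_1\mid W)-1|\le\E_t|\hat K_1-1|\le C\lambda\eta$. Moreover, $v_1\le\E_z\hat K_{4,z}$. By \eqref{K2} and \eqref{K14}, there is an absolute constant $C_1$, not depending on $c_0$, such that $\alpha=C_1\lambda^2\eta$ satisfies \eqref{alpha} and $v_1\le\alpha^2$. Choose $c_0=\min\{1/16,1/(40C_1)\}$, so that $z\alpha\le1/40$. Theorem~\ref{thm:gen} now bounds the relative error by $C\lambda\alpha\le C\eta(1+z^3)$. \qed

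\appendix
\section{Proofs of Lemmas~\ref{tilt} and \ref{var}}

\begin{proof}[Proof of Lemma~\ref{tilt}]
For all real $w$ and $v$,
\begin{equation}\label{add}
\Psi_t(w+v)\le3\Psi_t(w)+3e^{z^3|v|}.
\end{equation}
Indeed, by \eqref{prop}, the left side is at most $e\Psi_t(w)$ if $z|v|\le1$, and at most $3e^{z^2}\le3e^{z^3|v|}$ otherwise.

We use \eqref{add} twice, first to remove $V_i$ from $W$ and then to restore it. By \eqref{mom} and Jensen's inequality, $\E e^{saT_i}\le b^s$ for $0\le s\le1$. Since $z^3|V_i|\le aT_i/4$ and $h(t)\ge1$,
\[
\E\Psi_t(W-V_i)\le3h(t)+3b^{1/4}\le6b^{1/4}h(t).
\]
By (LD2), $U_i$ is independent of $W-V_i$. Therefore
\[
\E\{e^{aU_i/2}\Psi_t(W)\}\le3\,\E e^{aU_i/2}\,\E\Psi_t(W-V_i)+3\,\E e^{3aT_i/4}\le21b\,h(t).
\]
Thus $\E_te^{aU_i/2}\le21b$ for every $i$. Finally, $T_i/\kappa\le|B_i|^{-1}\sum_{j\in B_i}U_j$, so convexity gives $\E_te^{aT_i/(2\kappa)}\le21b$. Adding the two bounds proves the lemma.
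\end{proof}

\begin{proof}[Proof of Lemma~\ref{var}]
Expand the square. The relation $j\in N_i$ is symmetric, and $2\xi_i\xi_j\le\xi_i^2+\xi_j^2$. Hence the pairs with $j\in N_i$ contribute at most $\kappa\sum_i\E_t\xi_i^2$.

Suppose that $j\notin N_i$, so that $B_i\cap B_j=\varnothing$. By (LD2), the centered variable $\xi_i$ is independent of $(\xi_j,V_j,W-V_i)$, and the same holds with $i$ and $j$ exchanged. It follows that $\E\{\xi_i\xi_j\Psi_t(W)\}=\E\{\xi_i\xi_jH_{ij}\}$, where
\[
H_{ij}=\Psi_t(W)-\Psi_t(W-V_i)-\Psi_t(W-V_j)+\Psi_t(W-V_i-V_j).
\]
By \eqref{prop}, this second difference satisfies $|H_{ij}|\le z^2T_iT_je^{z(T_i+T_j)}\Psi_t(W)$. Consequently,
\[
\E_t\{\xi_i\xi_j\}\le\frac{z^2}2\,\E_t\bigl\{\xi_i^2T_i^2e^{2zT_i}+\xi_j^2T_j^2e^{2zT_j}\bigr\}.
\]
These pairs therefore contribute at most $nz^2\sum_i\E_t\{\xi_i^2T_i^2e^{2zT_i}\}$.
\end{proof}

\end{document}
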